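\documentclass{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Large values of the zeta function in the strip]
{A short proof of uniform lower bounds \\ for the maximum of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the lower bounds of Bondarenko and Seip for the maximum of $|\zeta(\sigma+it)|$, on the interval $\sqrt T\le t\le T$ and in their whole range of $\sigma$. One application of Markov's inequality replaces the combinatorial part of the method. For $\sigma\ge 3/4$, their theorem also asserts that the large value occurs in $[T/2,T]$. We obtain this localization only for $\sigma\ge 1-(\log\log T)^{-b}$, with $b>0$ arbitrary but fixed. We point out a gap in its original proof and establish a bound on $[T/2,T]$ that is stronger than the one which that proof yields.
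\end{abstract}

\maketitle

\section{Introduction}

The resonance method, which goes back to Voronin \cite{V} and was developed by Soundararajan \cite{S} and Hilberdink \cite{Hi}, finds large values of $\zeta(s)$ by averaging it against a well chosen weight. Aistleitner \cite{A} saw how to use very long resonators, and Bondarenko and Seip \cite{BS1} went on to prove that
\begin{equation}\label{half}
\max_{\sqrt T\le t\le T}\Big|\zeta\Big(\frac12+it\Big)\Big|
\ge\exp\left(\Big(\frac1{\sqrt2}+o(1)\Big)\sqrt{\frac{\log T\log_3T}{\log_2T}}\right),
\end{equation}
where $\log_j$ is the $j$th iterated logarithm.

This note is about their sequel \cite{BS2}, which sharpens Montgomery's bound \cite{M} in the strip $1/2<\sigma<1$. Call a continuous function $\nu$ on $(1/2,1)$ \emph{admissible} if $\nu(\sigma)\ge1/(2-2\sigma)$ and
\[
\nu(\sigma)=\begin{cases}(1-\sigma)^{-1}+O(|\log(1-\sigma)|),&\sigma\nearrow1,\\
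(1/\sqrt2+o(1))\sqrt{|\log(2\sigma-1)|},&\sigma\searrow1/2.\end{cases}
\]
Theorem 1 of \cite{BS2} states that there are an admissible $\nu$ and a constant $c$ such that, for all large $T$,
\begin{equation}\label{bs1}
\max_{\sqrt T\le t\le T}|\zeta(\sigma+it)|\ge
\exp\left(\nu(\sigma)\frac{(\log T)^{1-\sigma}}{(\log_2T)^\sigma}\right)
\end{equation}
when $1/2+1/\log_2T\le\sigma\le3/4$, and
\begin{equation}\label{bs2}
\max_{T/2\le t\le T}|\zeta(\sigma+it)|\ge
\log_2T\,\exp\left(c+\nu(\sigma)\frac{(\log T)^{1-\sigma}}{(\log_2T)^\sigma}\right)
\end{equation}
when $3/4\le\sigma\le1-1/\log_2T$.

We will derive both lower bounds on $[\sqrt T,T]$ from the prime number theorem and two textbook estimates for $\zeta(s)$. In one respect we fall short of the statement above: \emph{for $3/4\le\sigma<1-(\log_2T)^{-b}$, where $b>0$ is as small as we please, we prove \eqref{bs2} only with $[\sqrt T,T]$ in place of $[T/2,T]$.} As explained in the next section, the argument in \cite{BS2} does not establish \eqref{bs2} on $[T/2,T]$ either.

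\section{Statement of the results}

Set
\[
\nu_1(\sigma):=2^{2\sigma-1}\Gamma(2-2\sigma)=\frac{2^{2\sigma-1}\Gamma(3-2\sigma)}{2-2\sigma}.
\]
Since $\log\Gamma$ is convex, $\Gamma(2)=1$ and $\Gamma(3)=2$, we have $\Gamma(s)\ge2^{s-2}$ for $1\le s\le2$. Hence, on $(1/2,1)$,
\begin{equation}\label{nu1}
\nu_1(\sigma)\ge\frac1{2-2\sigma}\qquad\text{and}\qquad\nu_1(\sigma)=\frac1{1-\sigma}+O(1).
\end{equation}
It follows that
\begin{equation}\label{nu}
\nu(\sigma):=\max\Big\{\nu_1(\sigma),\ \sqrt{|\log(2\sigma-1)|/2}-C\Big\}
\end{equation}
is admissible for every constant $C>0$.

\begin{thm}\label{long}
There are absolute constants $C$ and $c$ such that, with $\nu$ as in \eqref{nu},
\begin{equation}\label{main}
\max_{\sqrt T\le t\le T}|\zeta(\sigma+it)|\ge
\log_2T\,\exp\left(c+\nu(\sigma)\frac{(\log T)^{1-\sigma}}{(\log_2T)^\sigma}\right)
\end{equation}
for all sufficiently large $T$ and all $\sigma$ with $1/2+1/\log_2T\le\sigma\le1-1/\log_2T$.
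\end{thm}

This contains \eqref{bs1}, because $e^c\log_2T\ge1$ for large $T$. On the shorter interval, the same computation gives the following.

\begin{thm}\label{short}
There is an absolute constant $c$ such that, for $T$ and $\sigma$ as in Theorem~\ref{long},
\[
\max_{T/2\le t\le T}|\zeta(\sigma+it)|\ge
\log_2T\,\exp\left(c+\nu_1(\sigma)\frac{(\log T)^{1-\sigma}}{\log_2T}\right).
\]
\end{thm}

\begin{cor}\label{near}
Fix $b$ with $0<b<1$. There is an admissible function for which \eqref{main} holds in its whole range and \eqref{bs2} holds when $1-(\log_2T)^{-b}\le\sigma\le1-1/\log_2T$, provided that $T$ is large.
\end{cor}

Let us explain the gap in the original proof of \eqref{bs2}; we refer to Sections 4.2 and 4.3 of the arXiv version of \cite{BS2}. The resonator used there involves only the primes $p\le x=\log T/(2\log_2T)$, and the lower bound it produces is a product not exceeding $\prod_{p\le x}(1-p^{-\sigma})^{-1}$. For fixed $\sigma<1$, the logarithm of this quantity has order
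\[
\frac{x^{1-\sigma}}{\log x}\asymp\frac{(\log T)^{1-\sigma}}{(\log_2T)^{2-\sigma}}.
\]
When the value of $x$ is substituted in \cite{BS2}, the exponent $2-\sigma$ appears as $\sigma$. Theorem~\ref{short} has the exponent $1$, so it improves on what that argument gives. We know of no proof of \eqref{bs2} for any fixed $\sigma<1$. The exponents $\sigma$ and $1$ also separate long intervals from dyadic ones in the recent work of Dong, Yang, Zhao, and Zhou \cite[Theorems 1.6 and 1.10]{DYZZ}.

Several later papers treat parts of the range of Theorem~\ref{long}. Dong and Wei \cite{DW}, using a convolution formula and the G\'al sums of de la Bret\`eche and Tenenbaum \cite{BT}, raise the constant $1/\sqrt2$ to $1$ as $\sigma\searrow1/2$; we do not recover this improvement. The papers \cite{Y,YZ,DYZZ} deal with fixed $\sigma$ by way of $\log\zeta(s)$ and zero-density estimates. None of these tools is needed below.

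From now on we write
\[
L:=\log T,\qquad \ell:=\log_2T,\qquad\delta:=1-\sigma.
\]
The number $T$ is large, $p$ denotes a prime, and all estimates are uniform in $\sigma$.

\section{The resonance method---two general lemmas}

In this section $1/2\le\sigma<1$. Put $D(t):=\sum_{k\le T}k^{-\sigma-it}$. We use the classical estimates
\begin{align*}
\zeta(\sigma+it)&=D(t)-\frac{T^{1-\sigma-it}}{1-\sigma-it}+O(T^{-\sigma}),&&|t|\le T,\\
\int_1^X|\zeta(\sigma+it)|^2dt&\ll X\log X,&&X\ge2;
\end{align*}
see \cite[Theorems 4.11 and 7.2(A)]{T}. The first gives
\begin{equation}\label{approx}
D(t)=\zeta(\sigma+it)+O(\sqrt T/|t|),\qquad1\le|t|\le T.
\end{equation}
Combining \eqref{approx} with the second estimate and the Cauchy--Schwarz inequality, and using $|D(t)|\le2\sqrt T$ for $|t|\le1$, we get
\begin{equation}\label{origin}
\int_{|t|\le\sqrt T}|D(t)|\,dt\ll L\sqrt T.
\end{equation}

Our first lemma reduces the problem to the quadratic form
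\[
Q(f):=\sum_{k\le T}k^{-\sigma}\sum_{m\ge1}f(m)f(mk).
\]
Part (b) is Soundararajan's argument \cite{S}. In part (a) we merge nearby frequencies, as in \cite{A,BS1,BS3,BT}. We place the merged frequencies on an arithmetic progression, so that Parseval's identity applies.

\begin{lem}\label{resonance}
Let $f$ be a nonnegative function on the positive integers with $\sum_nf(n)^2\le1$.
\begin{itemize}
\item[(a)] If the support of $f$ has at most $\sqrt T/L$ elements, then
\[ \max_{\sqrt T\le t\le T}|\zeta(\sigma+it)|\ge Q(f)/7-O(1). \]
\item[(b)] If $f$ is supported on $[1,T^{1/4}]$, then
\[ \max_{T/2\le t\le T}|\zeta(\sigma+it)|\ge Q(f)/2-O(1). \]
\end{itemize}
\end{lem}

\begin{proof}
(a) Define
\[
c_j:=\Big(\sum_{n:\ \lfloor T\log n\rfloor=j}f(n)^2\Big)^{1/2},\qquad R(t):=\sum_jc_je^{ijt/T}.
\]
Then $|R(t)|^2\le\sqrt T/L$ by the Cauchy--Schwarz inequality, and $\int_{-T}^T|R(t)|^2dt\le2\pi T$ by Parseval's identity on $[-\pi T,\pi T]$. The function
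\[
K(u):=\int_{-1}^1(1-|v|)e^{iuv}dv=\Big(\frac{\sin(u/2)}{u/2}\Big)^2
\]
is nonnegative and exceeds $0.9$ on $[-1,1]$, and
\begin{align*}
I&:=\frac1T\int_{-T}^TD(t)|R(t)|^2\Big(1-\frac{|t|}T\Big)dt\\
&\phantom{:}=\sum_{k\le T}k^{-\sigma}\sum_{j,j'}c_jc_{j'}K(j'-j-T\log k).
\end{align*}
Fix $k$, and group the integers $m$ according to the pair
\[ (j,j')=(\lfloor T\log m\rfloor,\lfloor T\log mk\rfloor). \]
Every pair that occurs satisfies $|j'-j-T\log k|<1$. By the Cauchy--Schwarz inequality, its group contributes at most $c_jc_{j'}$ to $\sum_mf(m)f(mk)$. Hence $I\ge0.9\,Q(f)$.

On the other hand, the range $|t|\le\sqrt T$ contributes $O(1)$ to $I$, by \eqref{origin}. Using \eqref{approx} elsewhere, we find that $I\le2\pi\max_{\sqrt T\le t\le T}|\zeta(\sigma+it)|+O(1)$. It remains to note that $0.9/(2\pi)>1/7$.

(b) Let $N:=T^{1/4}$ and $R(t):=\sum_nf(n)n^{it}$. If $n\le N$ and $n'\ne n$ are positive integers, then $|\log(n/n')|\ge1/(2N)$, and so $\int_{T/2}^T(n/n')^{it}dt\ll N$. Since $(\sum_nf(n))^2\le N$ and $\sum_{k\le T}k^{-\sigma}\le2\sqrt T$, termwise integration gives
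\[
\int_{T/2}^T|R(t)|^2dt\le\frac T2+O(N^2)\le T,\qquad
\int_{T/2}^TD(t)|R(t)|^2dt=\frac T2Q(f)+O(T).
\]
Now apply \eqref{approx}.
\end{proof}

We next construct $f$. Let $r$ be completely multiplicative, with $0\le r(p)<1$ for all $p$ and $r(p)\le p^{-2}$ for all but finitely many $p$. Recall that the geometric distribution $(1-q)q^j$, $j\ge0$, has mean $q/(1-q)$ and entropy
\[
H(q):=\log\frac1{1-q}+\frac q{1-q}\log\frac1q.
\]
Summing over the primes with $r(p)>0$, we set
\begin{align*}
S&:=\sum_p\frac{r(p)}{p^\sigma},&E_0&:=4\sum_p\frac{r(p)}{\sqrt p}\log\frac p{r(p)^2},\\
E_1&:=\sum_pH(r(p)^2),&E_2&:=\sum_p\frac{r(p)^2\log p}{1-r(p)^2}.
\end{align*}
Completely multiplicative long resonators were introduced by Aistleitner, Mahatab, and Munsch \cite{AMM}. Entropy as the cost of a resonator, and truncation to the large coefficients, appear in \cite[Theorem 1.6 and Lemma 3.1]{DYZZ}, where the truncation is controlled by Bernstein's inequality. The point of the next lemma is that no concentration estimate is required: the truncated form $Q(f)$ is exactly an Euler product times a probability, and a crude bound for this probability is enough.

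\begin{lem}\label{markov}
For every $r$ as above, we have, with absolute implied constants,
\begin{align}
\max_{\sqrt T\le t\le T}|\zeta(\sigma+it)|&\ge\frac17\Big(1-\frac{E_0+E_1}{L/2-\ell}\Big)e^S-O(1),\label{A}\\
\max_{T/2\le t\le T}|\zeta(\sigma+it)|&\ge\frac12\Big(1-\frac{E_0+E_2}{L/4}\Big)e^S-O(1).\label{B}
\end{align}
\end{lem}

\begin{proof}
Put
\[
\mu(n):=r(n)^2\prod_p(1-r(p)^2),\qquad A:=\prod_p(1-r(p)p^{-\sigma})^{-1}\ge e^S.
\]
Let $m$ and $k$ be independent random positive integers, taking the value $n$ with probability $\mu(n)$ and $r(n)n^{-\sigma}/A$ respectively. In each of them, the exponents of the primes are independent and geometric. The exponent of $p$ in $m$ has ratio $r(p)^2$. Its exponent in $k$ has ratio $r(p)p^{-\sigma}\le2^{-1/2}$, and hence mean at most $4r(p)/\sqrt p$. Therefore
\begin{equation}\label{means}
\mathbb E\log\frac1{\mu(m)}=E_1,\qquad\mathbb E\log m=E_2,\qquad
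\mathbb E\log k\le\mathbb E\log\frac k{r(k)^2}\le E_0.
\end{equation}
Let $\mathcal M$ be a set that contains all divisors of its elements, and let $f$ equal $\sqrt\mu$ on $\mathcal M$ and $0$ elsewhere. Since $\mu(mk)=\mu(m)r(k)^2$, we have
\begin{equation}\label{identity}
Q(f)=A\cdot\mathbb P(mk\in\mathcal M,\ k\le T).
\end{equation}

To prove \eqref{A}, take $N:=\sqrt T/L$ and $\mathcal M:=\{n:\mu(n)\ge1/N\}$. This set has at most $N$ elements, and it contains their divisors because $r\le1$. By \eqref{means}, the nonnegative random variable $W:=\log(k/\mu(mk))$ has mean at most $E_0+E_1$. If $W\le\log N$, then $mk\in\mathcal M$ and $k\le N$. By Markov's inequality, the probability in \eqref{identity} is thus at least $1-(E_0+E_1)/\log N$, and Lemma~\ref{resonance}(a) gives \eqref{A}.

For \eqref{B}, argue in the same way with $N:=T^{1/4}$, $\mathcal M:=\{n:n\le N\}$ and $W:=\log mk$, and use Lemma~\ref{resonance}(b).
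\end{proof}

\section{Two resonators and proof of Theorem~\ref{long}}

It remains to choose $r$ and to evaluate some sums over primes. We make one choice for each entry of the maximum in \eqref{nu}.

\subsection{The whole range $1/2+1/\log_2T\le\sigma\le1-1/\log_2T$}

Our first choice does not depend on $\sigma$.

\begin{lem}\label{sums}
Let $r(p)=\exp(-\sqrt{p/x})$, where $L/4\le x\le L\ell$. As $T\to\infty$,
\[
E_0=o(L),\qquad E_1\sim\frac{3\zeta(3)}2\,\frac x\ell,\qquad E_2\sim\frac{\pi^2}{12}\,x,
\]
and, uniformly for $1/\ell\le\delta\le1/2$,
\[
S\ge\log\ell+\big(2\Gamma(2\delta)-o(1)\big)\frac{x^\delta}\ell-O(1).
\]
\end{lem}

\begin{proof}
Extending the sum to all integers, we see that $E_0\ll\sqrt x\log x=o(L)$. If $\psi$ is a fixed positive continuous function with $\psi(y)\ll\min(y^{-1/2},y^{-2})$, then
\[
\sum_p\psi(p/x)\sim\frac x{\log x}\int_0^\infty\psi(y)\,dy,\qquad
\sum_p\psi(p/x)\log p\sim x\int_0^\infty\psi(y)\,dy.
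\]
This follows from the prime number theorem when $p/x$ is confined to a compact subset of $(0,\infty)$, and Chebyshev's bound controls the tails. Now $\log x\sim\ell$, and the substitution $v=2\sqrt y$ gives
\begin{align*}
\int_0^\infty H(e^{-2\sqrt y})\,dy&=\frac12\sum_{j\ge1}\int_0^\infty\Big(\frac1j+v\Big)e^{-jv}v\,dv=\frac{3\zeta(3)}2,\\
\int_0^\infty\frac{dy}{e^{2\sqrt y}-1}&=\frac12\int_0^\infty\frac{v\,dv}{e^v-1}=\frac{\pi^2}{12}.
\end{align*}
This proves the formulas for $E_1$ and $E_2$.

To estimate $S$, we write $1=(\log p)/\ell+(1-(\log p)/\ell)$ and use $p^{-\sigma}\ge1/p$ when the second summand is nonnegative. Thus $S\ge S_1/\ell+S_2-S_3/\ell$, where
\[
S_1:=\sum_p\frac{r(p)\log p}{p^\sigma},\quad
S_2:=\sum_{p\le L}\frac{r(p)}p\Big(1-\frac{\log p}\ell\Big),\quad
S_3:=\sum_{p>L}\frac{r(p)}{p^\sigma}\log\frac pL.
\]
Partial summation from $\sum_{p\le u}\log p=u+O(u/\log^2(2u))$ yields
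\[
S_1=\int_1^\infty e^{-\sqrt{u/x}}u^{\delta-1}du
+O\Big(1+\int_1^\infty\frac{u^\delta\min(1,x/u)}{u\log^2(2u)}\,du\Big).
\]
Splitting the last integral at $\sqrt x$, we bound the error by $O(x^{\delta/2}+x^\delta/\ell)$, which is $O(\ell+x^\delta/\ell)$. Extending the first integral down to $0$ changes it by at most $1/\delta\le\ell$. Hence
\[
S_1=2\Gamma(2\delta)x^\delta+O(\ell+x^\delta/\ell).
\]
Since $1-r(p)\le\sqrt{p/x}$ and $\sum_{p\le L}(px)^{-1/2}\ll1$, Mertens's theorems give
\[ S_2=\log\ell+O(1). \]
Finally, for $p>L$ and $y=p/x$ we have
\[
r(p)p^\delta\log(p/L)\le x^\delta e^{-\sqrt y}y^\delta\log(\ell y)\ll x^\delta\min(1,1/y)\log\ell.
\]
Each dyadic interval beyond $L$ contributes $O(1/\ell)$ to $\sum1/p$, and $O(\log\ell)$ of these intervals lie below $x$. It follows that $S_3\ll x^\delta(\log\ell)^2/\ell=o(x^\delta)$.
\end{proof}

We will take $x=0.27\,Y$, with $Y=L\ell$ or $Y=L$. By \eqref{nu1},
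\[
2\Gamma(2\delta)(0.27)^\delta=\nu_1(\sigma)(1.08)^\delta\ge\nu_1(\sigma)+\tfrac12\log1.08.
\]
The last term absorbs the $o(1)$ in Lemma~\ref{sums}, and so
\begin{equation}\label{gain}
S\ge\log\ell+\nu_1(\sigma)Y^\delta/\ell-O(1).
\end{equation}
In particular $e^S\gg\ell$, which makes the terms $O(1)$ in Lemma~\ref{markov} negligible.

\begin{proof}[Proof of Theorem~\ref{long}---part 1]
Choose $Y=L\ell$. Since $0.27\cdot3\zeta(3)/2<0.487$, the factor in parentheses in \eqref{A} exceeds $1/50$ for large $T$. As $Y^\delta/\ell=L^{1-\sigma}/\ell^\sigma$, the inequalities \eqref{A} and \eqref{gain} prove \eqref{main} with $\nu_1$ in place of $\nu$.
\end{proof}

\subsection{The case when $\sigma$ is close to $1/2$}\label{close}

Here we give $r(p)$ the shape that was used on the critical line in \cite{BS1}.

\begin{proof}[Proof of Theorem~\ref{long}---part 2]
Put $\lambda:=|\log(2\sigma-1)|$, so that
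\begin{equation}\label{lambda}
e^\lambda\le\ell/2\qquad\text{and}\qquad(2\sigma-1)e^\lambda\le1.
\end{equation}
Let $\lambda_0\ge8$ be a large absolute constant, and take $C:=\sqrt{\lambda_0/2}\ge2$. If $\lambda<\lambda_0$, then $\nu(\sigma)=\nu_1(\sigma)$ and part 1 applies. Assume therefore that $\lambda\ge\lambda_0$, and set
\[
x:=L\ell,\qquad u_p:=\log\frac px,\qquad J:=\frac{e^\lambda}\lambda,\qquad
a:=\Big(\frac{1-\lambda^{-1/2}}{2\lambda}\Big)^{1/2}.
\]
Let $P$ be the set of primes with $1\le u_p\le J$, and define
\[
r(p):=\frac a{u_p}\sqrt{\frac xp}\quad(p\in P),\qquad r(p):=0\quad(p\notin P).
\]
By \eqref{lambda}, every $p$ in $P$ satisfies $\log p=\ell(1+O(1/\lambda))$ and $p\le L^{3/2}$. Partial summation from $\sum_{p\le z}(\log p)/p=\log z+O(1)$ shows that
\[
\sum_{p\in P}\frac{\log p}{p\,u_p}=\log J+O(1),\qquad\sum_{p\in P}\frac{\log p}{p\,u_p^{3/2}}\ll1,
\]
and consequently
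\begin{equation}\label{two}
\sum_{p\in P}\frac1{p\,u_p}=\frac{\lambda+O(\log\lambda)}\ell,\qquad
\sum_{p\in P}\frac1{p\,u_p^{3/2}}\ll\frac1\ell.
\end{equation}

We first bound the factor in parentheses in \eqref{A}. For $p$ in $P$ and $q=r(p)^2\le1/2$, we have $H(q)=q\log(1/q)+O(q)$ and
\[ \log(1/q)=u_p+2\log(u_p/a)=u_p+O(\sqrt{u_p}\log\lambda). \]
Hence \eqref{two} gives
\[
E_1=a^2L\big(\lambda+O(\log\lambda)\big)
=\frac L2\Big(1-\frac1{\sqrt\lambda}+O\Big(\frac{\log\lambda}\lambda\Big)\Big).
\]
Moreover, $E_0\ll\sum_{p\le L^{3/2}}p^{-1/2}\log p\ll L^{3/4}$. Since $\lambda\le\log\ell$, both $E_0$ and $\ell$ are $O(L/\lambda)$. The factor in question is therefore at least $1/(2\sqrt\lambda)$, if $\lambda_0$ is large enough.

Next, put $V:=x^{1-\sigma}/\ell=L^{1-\sigma}/\ell^\sigma$. By \eqref{lambda}, $(\sigma-1/2)u_p\le1/(2\lambda)$ on $P$, and so
\[
S=ax^{1-\sigma}\sum_{p\in P}\frac{e^{-(\sigma-1/2)u_p}}{p\,u_p}
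=a\big(\lambda+O(\log\lambda)\big)V\ge\big(\sqrt{\lambda/2}-1\big)V.
\]
In the last step we used that $a\lambda\ge\sqrt{\lambda/2}-1/\sqrt2$ and that $\lambda_0$ is large. Since $\sigma\le3/4$, we have $V\ge L^{1/4}/\ell$, and \eqref{A} gives
\[
\max_{\sqrt T\le t\le T}|\zeta(\sigma+it)|\ge\frac{e^S}{14\sqrt{\log\ell}}-O(1)
\ge\ell\exp\Big(\big(\sqrt{\lambda/2}-2\big)V\Big).
\]
Together with part 1, this proves \eqref{main}.
\end{proof}

\section{Proofs of Theorem~\ref{short} and Corollary~\ref{near}}

\begin{proof}[Proof of Theorem~\ref{short}]
Use the function $r$ of Lemma~\ref{sums} with $x=0.27\,L$. Since $0.27\,\pi^2/12<0.223$, the factor in parentheses in \eqref{B} exceeds $1/10$ for large $T$. The result follows from \eqref{B} and \eqref{gain} with $Y=L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{near}]
Define
\[
\widetilde\nu(\sigma):=\max\Big\{\frac1{2\delta},\ \delta^{\delta/b}\nu_1(\sigma),\ \sqrt{|\log(2\sigma-1)|/2}-C\Big\}.
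\]
By \eqref{nu1}, the middle entry is $1/\delta+O_b(|\log\delta|)$ as $\delta\to0$, so $\widetilde\nu$ is admissible. Since $\widetilde\nu\le\nu$, the inequality \eqref{main} holds for $\widetilde\nu$. If $\delta\le\ell^{-b}$ and $T$ is large, then the middle entry is the largest and $\delta^{\delta/b}\le\ell^{-\delta}$. Thus $\widetilde\nu(\sigma)/\ell^\sigma\le\nu_1(\sigma)/\ell$, and Theorem~\ref{short} gives \eqref{bs2} for $\widetilde\nu$.
\end{proof}

\section{Concluding remarks}

The computation in Subsection~\ref{close} relates $\lambda$ to $\sigma$ only through \eqref{lambda}. For $1/2\le\sigma\le1/2+1/\ell$ we may therefore run it with $\lambda=\log(\ell/2)$. At $\sigma=1/2$ this proves \eqref{half}.

In \cite{BS1,BS2}, the support of the resonator is defined by limiting the number of prime factors in each of many blocks of primes. Three separate arguments then bound the size of the support, show that little mass has been discarded, and remove the large values of $k$. In Lemma~\ref{markov}, the single event $W\le\log N$ takes care of all three matters. Also, Lemma~\ref{resonance}(a) loses only a constant factor, which is why one method serves up to $\sigma=1-1/\log_2T$.

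Finally, the proof of Lemma~\ref{resonance}(a) discards terms because the weight $1-|t|/T$ has a nonnegative Fourier transform. A continuous weight with this property is largest at the origin and so cannot be supported on $T/2\le|t|\le T$. A proof of \eqref{bs2} for fixed $\sigma$ and all large $T$ thus seems to call for a different idea.

\end{document}
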